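\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\real}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Sop}{\mathcal{S}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Play and the Stop with Obtuse Corners]{Newton and Bouligand
Derivatives of the Vector Play and Stop Operator with Obtuse Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the vector play and stop operator have Newton and Bouligand
derivatives at every piecewise analytic input, with respect to arbitrary
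Lipschitz perturbations. The admissible set may be any convex polyhedron or
a convex set with curved analytic faces. Its corners may be obtuse, and
neither transversality nor strict complementarity is assumed. We determine
the optimal order of the remainder and give a formula for the Bouligand
derivative. For some inputs of class $C^\infty$ the result fails.
\end{abstract}

\maketitle

\section{Introduction.}

This paper is devoted to Newton and Bouligand derivatives of the vector play
and stop operator when the admissible set has corners of arbitrary angle.
A Newton derivative is the tool for proving superlinear convergence of
Newton's method for a nonsmooth equation. A Bouligand derivative describes
the first order response to a perturbation, uniformly in its direction.

Let $Z\subset\real^d$ be closed and convex, with normal cone $N_Z$ and
metric projection $\pi_Z$. For an input $u:[a,b]\to\real^d$ and
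$z_0\in\real^d$, the stop $z=\Sop(u,z_0)$ solves
\begin{equation}\label{i.1}
\dot z+N_Z(z)\ni\dot u\,,\qquad z(a)=\pi_Z(z_0)\,,
\end{equation}
and the play is $\Pop(u,z_0)=u-z$. After discretization in space,
quasistatic elastoplasticity with linear kinematic hardening has this form.
For the von Mises condition, $Z$ is then a product of balls, and the scalar
product is determined by the stiffness of the structure.

The scalar case is well understood. Directional derivatives were found by
Brokate and Krej\v{c}\'{\i} \cite{BK}, Newton and Bouligand derivatives by
Brokate \cite{B}. In the vector case there is an obstruction.
Brokate and Christof \cite{BC} proved that for a polyhedron $Z$ the stop is
directionally differentiable at all continuous inputs of bounded variation
if and only if $Z$ is non-obtuse, and that in the obtuse case
differentiability already fails for Lipschitz inputs. They left open whether
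it can be recovered on a smaller set of inputs, and named those with
$\dot u\in BV$ as a candidate. The question matters because the Tresca
hexagon is obtuse, and nothing forces the admissible set of a discretized
structure to be non-obtuse.

Other available methods do not cover this situation. Linearization with
saltation matrices \cite{AG} needs transversal events. The directional
derivatives of Lipshutz and Ramanan \cite{LR} require a boundary jitter
property, which is typical of diffusions but fails when a smooth path slides
through a corner. Semismoothness is known for flows of semismooth Lipschitz
vector fields \cite{PS}, for tame mappings between finite-dimensional spaces
\cite{BDL}, and for solution operators which are pointwise convex \cite{CW}.

Our main results are Theorem \ref{n.main} for the Newton derivative and
Theorem \ref{b.main} for the Bouligand derivative. They apply to every convex
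set which is locally an analytic image of a polyhedron. If $u$ is piecewise
analytic, then
\[
\|\Sop(x+\xi)-\Sop(x)-L\xi\|_{L^q}\le C\|\xi\|^{1+\frac{1}{\kappa q}}\,,
\qquad x=(u,z_0)\,,
\]
for all small $\xi\in W^{1,\infty}\times\real^d$ and all elements $L$ of the
generalized Jacobian at $x+\xi$. The same holds with the directional
derivative at $x$ in place of $L\xi$. The integer $\kappa$ is the highest
order of contact along the trajectory. For polyhedra, the results extend to
all smooth inputs outside a set of infinite codimension. As an application,
Newton's method in function space converges superlinearly for elastoplastic
oscillations, however degenerate the solution may be
(Corollary \ref{n.osc}).

The derivatives are obtained at the inputs just described, not on the whole
space, and the state space is finite-dimensional. Section \ref{s.ex} shows
that a restriction on the input is unavoidable: differentiability fails at
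some $C^\infty$ inputs, so the class suggested in \cite{BC} is too large.
It also shows that the exponents are optimal, and that the Newton estimate
fails if $W^{1,\infty}$ is replaced by $W^{1,p}$ with $p<\infty$.

The perturbed trajectory may switch infinitely often, and we make no attempt
to follow it. Instead we use two symmetries of the stop on a cone: it
commutes with multiplication by positive numbers and with changes of time.
A suitable combination of the two leaves the input $t^kp$ fixed and
rescales only the perturbation. A contact of order $k$ reacts to a
perturbation of size $\lambda$ on the time scale $\lambda^{1/k}$. These
scales are separated, so one symmetry can be used on each of them. The
outcome is a single estimate, Proposition \ref{r.main}, from which both
derivatives follow.

\section{Notions of derivatives.}

Let $X,Y$ be Banach spaces, let $F:X\to Y$ be Lipschitz continuous, and let
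$\gamma>0$.

\begin{definition}
(i) $F$ is \textbf{Bouligand differentiable at $x$ of order $\gamma$} if
$F'(x;\xi)=\lim_{\sigma\downarrow0}(F(x+\sigma\xi)-F(x))/\sigma$ exists for
all $\xi\in X$ and
\[
\|F(x+\xi)-F(x)-F'(x;\xi)\|=O(\|\xi\|^{1+\gamma})\quad\text{as }\xi\to0\,.
\]
(ii) A mapping $G:X\rightrightarrows\mathcal L(X,Y)$ with nonempty values is
a \textbf{Newton derivative of $F$ at $x$ of order $\gamma$} if
\[
\sup_{L\in G(x+\xi)}\|F(x+\xi)-F(x)-L\xi\|=O(\|\xi\|^{1+\gamma})
\quad\text{as }\xi\to0\,.
\]
\end{definition}

Our Newton derivative will be the \textbf{generalized Jacobian}
\[
\partial F(x)=\{L\in\mathcal L(X,Y):\ L\xi\in Q_\veps(x,\xi)
\text{ for all }\xi\in X,\ \veps>0\}\,,
\]
where $Q_\veps(x,\xi)$ is the closed convex hull of the quotients
$(F(x'+s\xi)-F(x'))/s$ with $\|x'-x\|<\veps$ and $0<s<\veps$.
For $Y=\real$ this is Clarke's generalized gradient \cite{Cl}. The set
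$\partial F(x)$ contains the G\^ateaux derivative at $x$, if it exists, and
all pointwise weak limits of G\^ateaux derivatives at points tending to $x$.
The following fact is known, compare \cite{PZ}.

\begin{lemma}\label{d.nonempty}
If $Y$ is reflexive, then $\partial F(x)\neq\emptyset$ for all $x$.
\end{lemma}

\begin{proof}
Let $E\subset X$ be a finite-dimensional subspace and $\veps>0$.
By Rademacher's theorem, the restriction of $F$ to $x+E$ has a derivative
$L_{E,\veps}$ at some point within distance $\veps$ from $x$. Set
$L_{E,\veps}\xi=0$ for $\xi\notin E$. By Tychonoff's theorem, this net has a
cluster point $L$ for pointwise weak convergence, as $E$ increases and
$\veps\downarrow0$. The mapping $L$ is linear and bounded. It belongs to
$\partial F(x)$ because the sets $Q_\veps(x,\xi)$ are weakly closed.
\end{proof}

We measure the deviation of $F$ from positive homogeneity at $x$ by
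\[
D_sF(x;\xi)=F(x+(1+s)\xi)-F(x)-(1+s)\big(F(x+\xi)-F(x)\big)\,,
\quad 0\le s\le1\,.
\]
Differentiation in $s$ shows that
\begin{equation}\label{d.taylor}
\|D_sF(x;\xi)\|\le Cs\|\xi\|^2\quad\text{for small $\xi$, if $F$ is $C^2$ near $x$.}
\end{equation}
The next result is a variant of the radial characterization of
semismoothness \cite{QS}.

\begin{proposition}\label{d.crit}
Assume that $\|D_sF(x;\xi)\|\le Cs\|\xi\|^{1+\gamma}$ for all small $\xi$ and
all $s\in[0,1]$. Then $F$ is Bouligand differentiable at $x$ of order
$\gamma$. If $\partial F$ has nonempty values, it is a Newton derivative at
$x$ of order $\gamma$.
\end{proposition}

\begin{proof}
For small $\xi$ and $0<\sigma\le1$, the quotient
$\phi(\sigma)=(F(x+\sigma\xi)-F(x))/\sigma$ satisfies
\[
\|\phi((1+s)\sigma)-\phi(\sigma)\|\le C\sigma^\gamma\|\xi\|^{1+\gamma}\,,
\quad 0\le s\le 1\,.
\]
Summing over dyadic values of $\sigma$, we see that $\phi(0+)$ exists and
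that $\|\phi(1)-\phi(0+)\|\le C\|\xi\|^{1+\gamma}$.

Next let $\|\xi'-\xi\|<\veps$ and $0<s<\veps$. As $F$ is Lipschitz,
\[
\frac{F(x+\xi'+s\xi)-F(x+\xi')}{s}
=F(x+\xi)-F(x)+\frac{D_sF(x;\xi')}{s}+O(\veps)\,.
\]
Thus $Q_\veps(x+\xi,\xi)$ lies in the closed ball around $F(x+\xi)-F(x)$
with radius $C(\|\xi\|+\veps)^{1+\gamma}+O(\veps)$. Let $\veps\to0$.
\end{proof}

\section{The vector play and stop operators}

\begin{definition}
A nonempty closed convex set $Z\subset\real^d$ is an \textbf{analytic
polyhedron} if for every $\bar z\in Z$ there is an analytic diffeomorphism
$\Psi$ from a neighbourhood $W$ of $\bar z$ onto a neighbourhood of $0$,
with $\Psi(\bar z)=0$ and $\Psi(Z\cap W)=K\cap\Psi(W)$, where
\[
K=\{w\in\real^d:\ \ip{c_i}{w}\ge0\text{ for }i\in I\}\,,\quad I\text{ finite.}
\]
\end{definition}

Every convex polyhedron belongs to this class. So does every convex set
defined by finitely many analytic inequalities whose active gradients are
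linearly independent. The class is closed under products and linear changes
of variables; in particular, the choice of the scalar product is immaterial.

From now on $Z$ is an analytic polyhedron. In order to include systems
coupled with differential equations, we consider
\begin{equation}\label{p.sys}
\dot z+N_Z(z)\ni\dot u+f(z)\,,\qquad z(a)=\pi_Z(z_0)\,,
\end{equation}
where $f:\real^d\to\real^d$ is analytic and globally Lipschitz. The stop is
the case $f=0$. We set $X=W^{1,\infty}(a,b;\real^d)\times\real^d$ and write
$x=(u,z_0)$ and $\xi=(h,\eta)$ for its elements. Problem (\ref{p.sys}) has a
unique Lipschitz solution $z=\Sop(x)$, see \cite{Bre}. Monotonicity of $N_Z$
and Gronwall's lemma give
\begin{equation}\label{p.lip}
|\Sop(x+\xi)(t)-\Sop(x)(t)|\le C\Big(|\eta|+\int_a^t|\dot h|\Big)\,.
\end{equation}

\textbf{Local coordinates.}
Let $\Theta=\Psi^{-1}$, $A(y)=\Psi'(\Theta(y))$ and $H=AA^T$. Since
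$N_Z(\Theta(y))=A(y)^TN_K(y)$, the function $y=\Psi(z)$ satisfies
\begin{equation}\label{p.loc}
\dot y+H(y)n=A(y)\big(\dot u+f(\Theta(y))\big)\,,\qquad n\in N_K(y)\,.
\end{equation}
We denote tangent cones by $T_K$.

\begin{lemma}\label{p.moreau}
Let $K'$ be closed and convex, let $w$ be a Lipschitz curve in $K'$, and let
$\dot w+Hn=g$ with $n\in N_{K'}(w)$ a.e. Here $H=H(t)$ is symmetric and
positive definite, with $H$ and $H^{-1}$ bounded. Then $\dot w$ is a.e. the
projection of $g$ onto $T_{K'}(w)$ for the scalar product
$\ip{H^{-1}\cdot}{\cdot}$. In particular, $|\dot w|+|n|\le C|g|$.
\end{lemma}

\begin{proof}
Almost everywhere $\pm\dot w\in T_{K'}(w)$, so $\ip{n}{\dot w}=0$. Hence
$g=\dot w+Hn$ is the orthogonal decomposition of $g$ with respect to
$T_{K'}(w)$ and its polar.
\end{proof}

We will use the following well-known estimate \cite{KP,DI,DT}.

\begin{proposition}\label{p.sup}
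Let $P$ be a convex polyhedron and $H_0$ symmetric and positive definite.
There is a constant $C$, depending only on $P$ and $H_0$, such that any two
solutions of $\dot w_j+H_0N_P(w_j)\ni\dot p_j$ on an interval $[t',t'']$
satisfy
\[
\|w_1-w_2\|_\infty\le C\big(|w_1(t')-w_2(t')|+\|p_1-p_2\|_\infty\big)\,.
\]
\end{proposition}

\textbf{The initial value.}

\begin{lemma}\label{p.init}
For every $z_0$ we have $|D_s\pi_Z(z_0;\eta)|\le Cs|\eta|^2$ if $\eta$ is small.
\end{lemma}

\begin{proof}
Take coordinates at $\pi_Z(z_0)$ and set $\Phi(y,n)=\Theta(y)+A(y)^Tn$.
On the graph of $N_K$ we have $\pi_Z(\Phi(y,n))=\Theta(y)$. There are points
$(0,n_0)$ and $(y_1,n_0+m_1)$ of this graph which $\Phi$ maps to $z_0$ and
$z_0+\eta$, and $|y_1|+|m_1|\le C|\eta|$. The graph is a finite union of
polyhedra, so near $(0,n_0)$ it is a cone with this vertex. Therefore it
contains $((1+s)y_1,n_0+(1+s)m_1)$. By (\ref{d.taylor}), $\Phi$ maps this
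point to $z_0+(1+s)\eta+O(s|\eta|^2)$. Hence
\[
\pi_Z(z_0+(1+s)\eta)=\Theta((1+s)y_1)+O(s|\eta|^2)\,,
\]
and (\ref{d.taylor}) for $\Theta$ completes the proof.
\end{proof}

\section{Inputs of finite type}

When we study a trajectory on one side of a time $t_0$, we take coordinates
at $z(t_0)$ and shift $t_0$ to $0$. The notation $|t|\le\delta$ then refers
to the chosen side only, that is, to $[0,\delta]$ or to $[-\delta,0]$.

\begin{definition}\label{f.def}
A point $x\in X$ is of \textbf{finite type} if the following holds on each
side of each $t_0\in[a,b]$, for some choice of coordinates and some
$\delta>0$. The functions $y,n$ in (\ref{p.loc}) are $C^\infty$ for
$|t|\le\delta$. There are disjoint sets $I_+,I_-\subset I$ and, for
$i\in I_+\cup I_-$, numbers $\alpha_i>0$ and integers $k_i\ge1$ such that
\begin{equation}\label{f.exp}
\begin{gathered}
\ip{c_i}{y(t)}=\alpha_i|t|^{k_i}+O(|t|^{k_i+1})\quad(i\in I_+)\,,\qquad
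\ip{c_i}{y(t)}\equiv0\quad(i\notin I_+)\,,\\
n(t)=-\sum_{i\in I_-}\mu_i(t)c_i\,,\qquad
\mu_i(t)=\alpha_i|t|^{k_i-1}+O(|t|^{k_i})\,,
\end{gathered}
\end{equation}
with $\mu_i\in C^\infty$. The $k_i$ are the \textbf{orders of contact}.
For the remaining indices we set $k_i=\infty$.
\end{definition}

A transversal impact has order one, and the release of a constraint
typically has order two. Any number of contacts may occur simultaneously.
A constraint may also stay active with zero multiplier.

We call a function \textbf{piecewise analytic} if $[a,b]$ has a finite
partition such that its restriction to each open subinterval extends
analytically beyond both end points. Piecewise $C^\infty$ functions are
defined in the same way. We want to show that piecewise analytic inputs are
of finite type. This auxiliary result excludes accumulation of events along
one trajectory; for results of this kind with a continuous right-hand side,
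see \cite{Su,SP}.

\begin{lemma}\label{f.key}
Fix a scalar product, a polyhedral convex cone $K'$ and a vector $\beta$.
For $w\in K'$ let $v(w)$ be the projection of $\beta$ onto $T_{K'}(w)$.
There is an $\veps_0>0$ with the following property. If $e$ is a Lipschitz
curve in $K'$, defined on an open interval, and
\[
\dot e=\rho(t)\big(v(e)+\veps(t)\big)\,,\qquad\rho>0\,,\quad|\veps|\le\veps_0\,,
\]
then $v(e(t))$ is piecewise constant with finitely many jumps.
\end{lemma}

\begin{proof}
The function $v$ has finitely many values. Choose $\veps_0$ such that
$\veps_0|\beta|<|v-v'|^2$ for any two distinct values $v,v'$.

Fix $t_1$, and set $v=v(e(t_1))$, $\nu=\beta-v$. For $t$ near $t_1$ set
$v'=v(e(t))$, $\nu'=\beta-v'$. We have $T_{K'}(e(t))\supset T_{K'}(e(t_1))$.
Therefore $|v'|\ge|v|$, with equality only if $v'=v$. Moreover
$\ip{\nu'}{v}\le0$, so
\[
|v'-v|^2=\ip{\nu-\nu'}{v'-v}=\ip{\nu}{v'}+\ip{\nu'}{v}\le\ip{\nu}{v'}\,.
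\]
The function $\psi(t)=\ip{\nu}{e(t)}$ is nonpositive and vanishes at $t_1$.
We have $\psi(t)=0$ if and only if $\nu\in N_{K'}(e(t))$, that is, if and
only if $v'=v$. Where $\psi<0$, it follows that
$\dot\psi\ge\rho(|v'-v|^2-\veps_0|\beta|)>0$. Hence $\psi=0$ and $v'=v$ on a
right neighbourhood of $t_1$.

Thus $|v(e(\cdot))|$ is lower semicontinuous and constant to the right of
every point, so it is nonincreasing. It has finitely many values, and on an
interval where it is constant, $v(e(\cdot))$ is locally constant.
\end{proof}

\begin{proposition}\label{f.main}
The point $x=(u,z_0)\in X$ is of finite type in each of the following cases.
\hfill\\ (i) The input $u$ is piecewise analytic. Then $\Sop(x)$ is piecewise
analytic, too.
\hfill\\ (ii) $Z$ is a polyhedron, $f=0$, $u$ is piecewise $C^\infty$, and at
every point of each closed piece the derivatives $\dot u,\ddot u,\dots$ span
$\real^d$.
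\end{proposition}

\begin{proof}
Fix $t_0=0$ and a side. In case (ii) we take $\Psi(z)=z-z(0)$. Suppose that
(\ref{p.loc}) holds for small $|t|$ with $K$ replaced by
\[
K'=\{w:\ \ip{c_i}{w}=0\text{ for }i\in E,\ \ip{c_i}{w}\ge0\text{ for }i\in J\}\,.
\]
Initially $E=\emptyset$ and $J=I$. We show that either $y$ is smooth, or $J$
can be reduced.

Let $V$ be the common kernel of the $c_i$, $i\in E\cup J$. Let
$(\bar y,\bar n)$ solve (\ref{p.loc}) with $V$ in place of $K$ and
$\bar y(0)=0$. This is an ordinary differential equation in $V$, with
$\bar n\in V^\perp$. In case (i), $\bar y$ and $\bar n$ are analytic. In case
(ii), $\dot{\bar y}$ and $\bar n$ are orthogonal projections of $\dot u$.
In both cases,
\begin{equation}\label{f.alt}
\begin{gathered}
\text{a linear function of $\bar y$, or of $\bar n$, either vanishes identically}\\
\text{or has finite order at $t=0$.}
\end{gathered}
\end{equation}
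Write $\bar n=n_E+\hat n$, where $n_E$ is the orthogonal projection onto
$\operatorname{span}\{c_i:i\in E\}$. Then $e=y-\bar y$ and $m=n-n_E$ satisfy
\[
\dot e+H(y)m=H(y)\hat n+O(|e|)\,,\qquad m\in N_{K'}(e)\,,\qquad e(0)=0\,.
\]
By Lemma \ref{p.moreau}, $|\dot e|+|m|\le C(|\hat n|+|e|)$. If
$\hat n\equiv0$, which is the case when $J=\emptyset$, then Gronwall's lemma
gives $(y,n)=(\bar y,\bar n)$. Note that it applies in both directions of time.

Otherwise $\hat n=|t|^{k-1}(\nu+O(t))$, where $\nu\in V^\perp$ does not belong
to $\operatorname{span}\{c_i:i\in E\}$. Then $e=O(|t|^k)$ and, with $H_0=H(0)$,
\[
\dot e+H_0m=|t|^{k-1}(H_0\nu+O(t))\,.
\]
We apply Lemmas \ref{p.moreau} and \ref{f.key} with the scalar product
$\ip{H_0^{-1}\cdot}{\cdot}$ and $\beta=H_0\nu$. For small $t\neq0$, $v(e(t))$
equals a constant $v$, and $\dot e=|t|^{k-1}(v+O(t))$.

If $v\notin V$, then $\ip{c_i}{v}\neq0$ for some $i\in J$. The function
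$\ip{c_i}{y}=\ip{c_i}{e}$ is strictly monotone, hence positive for $t\ne0$,
and we may remove $i$ from $J$.

If $v\in V$, then $\ip{H_0^{-1}v}{v}=\ip{\nu}{v}=0$, so $v=0$ and
$\nu\in N_{K'}(e(t))$. Write $\nu=-\sum_{E\cup J}\sigma_ic_i$ with
$\sigma_i\ge0$ for $i\in J$. For some $i\in J$ we have $\sigma_i>0$. Since
$\ip{\nu}{e(t)}=0$, it follows that $\ip{c_i}{y}\equiv0$, and we may move $i$
from $J$ to $E$.

After finitely many steps we arrive at $(y,n)=(\bar y,\bar n)$. The first
line of (\ref{f.exp}) now follows from (\ref{f.alt}). By Carath\'eodory's
theorem, there is a linearly independent family of vectors $c_i$,
$i\notin I_+$, such that $-n(t)$ is a nonnegative combination of them for a
sequence of times $t\neq0$ tending to $0$. By (\ref{f.alt}), $n(t)$ lies in
their span for all small $|t|$, and each coefficient either vanishes
identically or is positive for $t\neq0$ and of finite order. This gives the
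second line. In case (i), compactness of $[a,b]$ shows that $\Sop(x)$ is
piecewise analytic.
\end{proof}

The $d\times k$ matrices of rank less than $d$ form a set of codimension
$k-d+1$. By Thom's transversality theorem, the rank condition in (ii)
therefore holds for all members of a generic smooth family of inputs with
finitely many parameters.

\section{The radial estimate}\label{s.rad}

Let $x$ be of finite type, and let $\xi=(h,\eta)$ have small norm
$\lambda=\|\xi\|>0$. Constants do not depend on $\xi$, $s$ or $t$.
We first work on one side of a time $t_0=0$. Let $\kappa\ge1$ be an integer
which bounds the finite orders $k_i$ in (\ref{f.exp}).

For $s\in[-1,1]$, let $(y+e_s,n+m_s)$ be the solution of (\ref{p.loc}) which
belongs to $x+(1+s)\xi$. Thus $e_{-1}=m_{-1}=0$. By Lemma \ref{p.moreau},
$\dot e_s$ and $m_s$ are bounded. With $H_s=H(y+e_s)$ we have
\begin{equation}\label{r.dev}
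\dot e_s+H_sm_s=r_s:=(1+s)A(y+e_s)\dot h+B(t,e_s)\,,
\end{equation}
where
\[
B(t,e)=A(y+e)\big(\dot u+f(\Theta(y+e))\big)-H(y+e)n-\dot y\,.
\]
The function $B$ is smooth in $e$, uniformly in $t$, and $B(t,0)=0$.
From (\ref{p.lip}) we obtain
\begin{equation}\label{r.lip}
|e_s-e_{s'}|+|r_s-r_{s'}|\le C|s-s'|\lambda\,.
\end{equation}
In particular, $e_s$ and $r_s$ are $O(\lambda)$.

\textbf{A cone for each time scale.}
For $1\le k\le\kappa+1$ we define
\[
K_k=\{w:\ \ip{c_i}{w}\ge0\text{ if }k_i\ge k,\quad
\ip{c_i}{w}=0\text{ if }i\in I_-\text{ and }k_i<k\}\,.
\]
Thus $K_1=K$, and a constraint of order less than $k$ has been either dropped
or turned into an equality. Let $V_k$ be the largest subspace contained in
$K_k$. Let $y_k$ be the orthogonal projection of $y$ onto $V_k^\perp$, and set
\[
n_k=-\sum_{i\in I_-,\ k_i\ge k}\mu_ic_i\,.
\]
These functions are smooth, and (\ref{f.exp}) gives
\begin{equation}\label{r.ord}
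y_k=O(|t|^k)\,,\quad n_k=O(|t|^{k-1})\,,\quad y_{\kappa+1}=n_{\kappa+1}=0\,.
\end{equation}
The time scales are
\[
\tau_0=0\,,\qquad\tau_k=(R\lambda)^{1/k}\quad(1\le k\le\kappa)\,,
\]
with a constant $R\ge1$ to be chosen. The next lemma is a dynamic form of the
identification of active constraints, familiar from optimization \cite{BM}.

\begin{lemma}\label{r.ident}
For sufficiently small $\delta>0$ there is an $R$ such that, for all small
$\lambda$, all $s\in[-1,1]$ and $1\le k\le\kappa+1$,
\begin{equation}\label{r.id}
n_k+m_s\in N_{K_k}(y_k+e_s)\qquad\text{a.e. for }\tau_{k-1}/2\le|t|\le\delta\,.
\end{equation}
On this interval,
\begin{equation}\label{r.speed}
|\dot e_s|+|m_s|\le
\begin{cases}C(|t|^{k-1}+\lambda)\,,&k\le\kappa\,,\\ C\lambda\,,&k=\kappa+1\,.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $s$. By (\ref{r.dev}),
\[
(y_k+e)^{\textstyle\cdot}+H(n_k+m)=\dot y_k+Hn_k+r\,.
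\]
Hence (\ref{r.speed}) follows from (\ref{r.id}), (\ref{r.ord}) and
Lemma \ref{p.moreau}.

We prove (\ref{r.id}) by induction, with $\delta$ replaced by
$\delta_k=\delta+\delta/k$. For $k=1$ it follows from (\ref{p.loc}), since
$y-y_1\in V_1$. Assume that it holds for some $k\le\kappa$.

As $e=O(\lambda)$, there is an $R_1\ge1$ such that $\ip{c_i}{y+e}>0$ whenever
$i\in I_+$, $k_i=k$ and $|t|^k\ge R_1\lambda$. For small $\lambda$, such times
satisfy $|t|\ge\tau_{k-1}/2$. At these times we may drop those constraints
from $K_k$. The resulting cone $K'$ is invariant under translations by
$V_{k+1}$. Set
\[
w=y_{k+1}+e\,,\qquad\nu=\sum_{i\in I_-,\ k_i=k}\alpha_ic_i\,.
\]
Then $n_k+m\in N_{K'}(w)$. Since $r=O(\lambda)=O(|t|^k)$,
\begin{equation}\label{r.red}
\dot w+H(n_k+m)=-|t|^{k-1}H\nu+O(|t|^k)\,.
\end{equation}
The function $\varphi=\ip{\nu}{w}=\ip{\nu}{e}$ satisfies
$0\le\varphi\le C\lambda$. Let $v$ be the projection of $-H\nu$ onto
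$T=T_{K'}(w)$ for the scalar product $\ip{H^{-1}\cdot}{\cdot}$. Then
\[
-\ip{\nu}{v}=\ip{H^{-1}v}{v}
=\Big(\max\{-\ip{\nu}{\zeta}:\ \zeta\in T,\ \ip{H^{-1}\zeta}{\zeta}\le1\}\Big)^2\,.
\]
If $\varphi>0$, the maximum is positive because $-w\in T$. It is then bounded
away from zero, as there are only finitely many cones $T$. For small
$\delta$, Lemma \ref{p.moreau} and (\ref{r.red}) therefore yield
\begin{equation}\label{r.decay}
\dot\varphi\le-c|t|^{k-1}\quad\text{a.e. where }\varphi>0
\text{ and }R_1\lambda\le|t|^k\le\delta_k^k\,,
\end{equation}
with $c>0$.

On the side $t>0$, (\ref{r.decay}) shows that $\varphi=0$ for
$R_2\lambda\le t^k\le\delta_k^k$, where $R_2=R_1+kC/c$. On the side $t<0$ and
for small $\lambda$, $\varphi$ reaches zero between $-\delta_k$ and
$-\delta_{k+1}$, and stays there as long as $|t|^k\ge R_1\lambda$. The
constants $R_1,R_2$ do not depend on $R$, so we can choose $R$ with
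$R\ge2^kR_2$ for all $k\le\kappa$. On either side we then have $\varphi=0$
for $\tau_k/2\le|t|\le\delta_{k+1}$.

This means that $w\in K_{k+1}\subset K'$. Consequently
$n_k+m\in N_{K_{k+1}}(w)$. As $n_k-n_{k+1}$ is orthogonal to $K_{k+1}$, the
induction step is complete.
\end{proof}

\textbf{Freezing the coefficients.}
We collect the perturbation, the curvature and the drift in a single input.
With $H_0^*=H(0)$ we set
\[
M_s(t)=\int_0^tm_s\,,\qquad g_s=e_s-e_s(0)+H_0^*M_s\,,\qquad
p_k(t)=y_k(t)+H_0^*\int_0^tn_k\,.
\]
By (\ref{r.id}), the function $w_s=y_k+e_s$ satisfies
\begin{equation}\label{r.frozen}
\dot w_s+H_0^*N_{K_k}(w_s)\ni\dot p_k+\dot g_s
\qquad\text{for }\tau_{k-1}/2\le|t|\le\delta\,.
\end{equation}

\begin{lemma}\label{r.g}
For small $\delta$ and $\lambda$, and for $s,s'\in[-1,1]$,
\begin{equation}\label{r.g1}
|g_s(t)-g_{s'}(t)|\le C|s-s'|\lambda(|t|+\lambda)\,.
\end{equation}
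Moreover, $|\dot g_0|\le C\lambda$ for $\tau_{k-1}/2\le|t|\le\tau_k$ and
$1\le k\le\kappa$.
\end{lemma}

\begin{proof}
We have $\dot g_s=r_s+(H_0^*-H_s)m_s$ and $|H_0^*-H_s|\le C(|t|+\lambda)$.
Together with (\ref{r.speed}), this gives the last assertion. Next,
\[
\dot g_s-\dot g_{s'}=(r_s-r_{s'})+(H_{s'}-H_s)m_s+(H_0^*-H_{s'})(m_s-m_{s'})\,.
\]
The first two terms are $O(|s-s'|\lambda)$ by (\ref{r.lip}). We integrate the
third one by parts, using that $H_{s'}$ is uniformly Lipschitz in $t$.
If $\|\cdot\|_t$ denotes the maximum norm between $0$ and $t$, we get
\[
\|g_s-g_{s'}\|_t\le C|s-s'|\lambda|t|+C(|t|+\lambda)\|M_s-M_{s'}\|_t\,.
\]
By the definition of $g_s$,
$\|M_s-M_{s'}\|_t\le C(|s-s'|\lambda+\|g_s-g_{s'}\|_t)$. For small
$\delta+\lambda$ the term with $g_s-g_{s'}$ can be absorbed on the left.
\end{proof}

\textbf{Propagation of the defect.}
Now let $s\in[0,1]$ and set $D=e_s-(1+s)e_0$.

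\begin{lemma}\label{r.prop}
(i) Let $1\le k\le\kappa$, and let $t'<t''$ be the end points of the interval
$\tau_{k-1}\le|t|\le\tau_k$. Then
\[
|D(t'')|\le C\big(|D(t')|+s\lambda\tau_k\big)\,.
\]
(ii) For any $t'\le t''$ in the interval $\tau_\kappa\le|t|\le\delta$,
\[
|D(t'')|\le C\big(|D(t')|+s\lambda^2\big)\,.
\]
\end{lemma}

\begin{proof}
(i) Let $\theta=(1+s)^{-1/k}$, so that $1/2\le\theta\le1$ and $1-\theta\le s$.
Define
\[
\tilde w(t)=(1+s)w_0(\theta t)\,.
\]
Because $K_k$ is a cone and (\ref{r.frozen}) is rate-independent, $\tilde w$
solves (\ref{r.frozen}) on $[t',t'']$ with the input
$(1+s)(p_k+g_0)(\theta t)$. We compare this input with $p_k+g_s$.

The smooth functions $y_k$ and $p_k$ vanish to order at least $k$, and
$(1+s)|\theta t|^k=|t|^k$. Their leading terms therefore cancel in
\begin{equation}\label{r.cancel}
|(1+s)y_k(\theta t)-y_k(t)|+|(1+s)p_k(\theta t)-p_k(t)|
\le Cs|t|^{k+1}\le Cs\lambda\tau_k\,.
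\end{equation}
Furthermore,
\[
(1+s)g_0(\theta t)-g_s(t)
=sg_0(\theta t)+\big(g_0(\theta t)-g_0(t)\big)+\big(g_0(t)-g_s(t)\big)\,.
\]
Each of the three terms is $O(s\lambda\tau_k)$ by Lemma \ref{r.g}, since
$g_{-1}=0$ and $\lambda\le\tau_k$. Proposition \ref{p.sup} now gives
\begin{equation}\label{r.comp}
|(w_s-\tilde w)(t'')|\le C\big(|(w_s-\tilde w)(t')|+s\lambda\tau_k\big)\,.
\end{equation}
It remains to relate $w_s-\tilde w$ to $D$. We have
\[
(w_s-\tilde w)(t)=D(t)+\big(y_k(t)-(1+s)y_k(\theta t)\big)
+(1+s)\big(e_0(t)-e_0(\theta t)\big)\,.
\]
The second term is covered by (\ref{r.cancel}). The third one vanishes at
$t=0$. If $|t|=\tau_j$ with $j\ge1$, we use (\ref{r.speed}) with the index
$j+1$. It gives $|\dot e_0|\le C\lambda$ between $\theta t$ and $t$, so the
third term is $O(s\lambda\tau_j)$. Thus $w_s-\tilde w=D+O(s\lambda\tau_k)$ at
both $t'$ and $t''$, and (i) follows from (\ref{r.comp}).

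(ii) By Lemma \ref{r.ident}, both $(e_s,m_s)$ and $(1+s)(e_0,m_0)$ belong to
the graph of $N_{K_{\kappa+1}}$, and $m_0=O(\lambda)$. From (\ref{r.dev}),
\[
\dot D+H_s\big(m_s-(1+s)m_0\big)
=r_s-(1+s)r_0+(1+s)\big(H(y+e_0)-H_s\big)m_0\,.
\]
By (\ref{r.lip}) and by (\ref{d.taylor}) for $B(t,\cdot)$, the right side is
$O(|D|+s\lambda^2)$. We multiply by $H_s^{-1}D$ and use the monotonicity of
the normal cone to obtain
\[
\frac{d}{dt}\ip{H_s^{-1}D}{D}\le C|D|^2+Cs\lambda^2|D|\,.
\]
Gronwall's lemma yields (ii).
\end{proof}

\textbf{The estimate on the whole interval.}
We have assigned a length $\delta$ to each side of each $t_0\in[a,b]$.
By compactness (Cousin's lemma), there is a finite partition $\Delta$ of
$[a,b]$ such that each of its intervals has an end point $t_0$ for which the
corresponding $\delta$ is at least its length. From now on, $\kappa\ge1$
denotes the largest finite order of contact which occurs for these intervals,
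with $\kappa=1$ if there is none.

\begin{proposition}\label{r.main}
Let $x$ be of finite type. There is a constant $C$ such that, for all small
$\xi\in X$ and all $s\in[0,1]$,
\begin{equation}\label{r.pt}
|D_s\Sop(x;\xi)(t)|\le Cs\|\xi\|^{1+1/\kappa}
\end{equation}
whenever $t\in\Delta$ or
$\operatorname{dist}(t,\Delta)\ge C\|\xi\|^{1/\kappa}$. For $1\le q<\infty$,
\begin{equation}\label{r.lq}
\|D_s\Sop(x;\xi)\|_{L^q}\le Cs\|\xi\|^{1+\frac{1}{\kappa q}}\,.
\end{equation}
\end{proposition}

\begin{proof}
Applying (\ref{d.taylor}) to $\Theta$, we have in local coordinates
\[
D_s\Sop(x;\xi)=\Theta(y+e_s)-\Theta(y+(1+s)e_0)+O(s\lambda^2)\,.
\]
Hence each of $|D|$ and $|D_s\Sop(x;\xi)|$ is bounded by a constant multiple
of the other plus $O(s\lambda^2)$.

At $t=a$, (\ref{r.pt}) holds by Lemma \ref{p.init}. Suppose that it holds at
the left end of a partition interval. If $t_0$ is this left end, we apply
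Lemma \ref{r.prop}(i) for increasing $k$ and then Lemma \ref{r.prop}(ii). If
$t_0$ is the right end, we apply (ii) first and then (i) for decreasing $k$.
In both cases we obtain (\ref{r.pt}) at the right end and at all points of
the interval with $|t-t_0|\ge C\lambda^{1/\kappa}$. Induction over the
partition proves (\ref{r.pt}).

The remaining times form a set of measure $O(\lambda^{1/\kappa})$, on which
$|D_s\Sop(x;\xi)|\le Cs\lambda$ by (\ref{p.lip}). This proves (\ref{r.lq}).
\end{proof}

\section{Newton derivative of the play and the stop}

We regard $\Sop$ as a mapping from $X$ to $L^q=L^q(a,b;\real^d)$, and write
$\Sop_t(x)=\Sop(x)(t)$. By (\ref{p.lip}), the difference quotients in a given
direction are bounded in $L^\infty$. Their closed convex hull, and with it
$\partial\Sop$, is therefore the same for all $q<\infty$. We can now state
the main result.

\begin{theorem}\label{n.main}
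Let $Z$ be an analytic polyhedron and $1\le q<\infty$. The sets
$\partial\Sop(x')$, $x'\in X$, are nonempty, and their elements satisfy
\begin{equation}\label{n.bound}
|L(h,\eta)(t)|\le C\Big(|\eta|+\int_a^t|\dot h|\Big)\quad\text{a.e.,}
\end{equation}
uniformly in $x'$. Let $x=(u,z_0)$ be of finite type; this holds for every
$z_0$ if $u$ is piecewise analytic. Then
\begin{equation}\label{n.rem}
\sup_{L\in\partial\Sop(x+\xi)}\|\Sop(x+\xi)-\Sop(x)-L\xi\|_{L^q}
\le C\|\xi\|^{1+\frac{1}{\kappa q}}
\end{equation}
for all small $\xi\in W^{1,\infty}(a,b;\real^d)\times\real^d$. Moreover, for
every $t\in[a,b]$, $\partial\Sop_t$ is a Newton derivative of $\Sop_t$ at $x$
of order $1/\kappa$.
\end{theorem}

\begin{proof}
The sets are nonempty by Lemma \ref{d.nonempty} with $Y=L^2$. The bound
(\ref{n.bound}) holds for difference quotients by (\ref{p.lip}), and it
defines a closed convex set. Piecewise analytic inputs are of finite type by
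Proposition \ref{f.main}. Proposition \ref{d.crit} and (\ref{r.lq}) give
(\ref{n.rem}). For fixed $t$, (\ref{r.pt}) applies to all sufficiently small
$\xi$, so Proposition \ref{d.crit} also gives the last assertion.
\end{proof}

For the play, the same statements hold with the operators
$(h,\eta)\mapsto h-L(h,\eta)$. On a space of splines with fixed knots, or on
a Banach space of analytic functions continuously embedded in
$W^{1,\infty}$, both operators are thus Newton differentiable at every point.

\textbf{Newton's method for elastoplastic oscillations.}
Let $\Sop$ be the stop, let $\Lambda$ and $Q$ be matrices, and consider
\begin{equation}\label{n.eq}
\ddot w+\Lambda w+Q^T\Sop(Qw,z_0)=\ell(t)\,,\qquad w(a),\ \dot w(a)\text{ given,}
\end{equation}
for $w:[a,b]\to\real^m$. Given $w^j\in W^{1,\infty}$, a Newton step chooses
any $L^j\in\partial\Sop(Qw^j,z_0)$ and solves
\begin{equation}\label{n.step}
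\ddot w^{j+1}+\Lambda w^{j+1}
+Q^T\big[\Sop(Qw^j,z_0)+L^j(Q(w^{j+1}-w^j),0)\big]=\ell
\end{equation}
with the same initial values.

\begin{corollary}\label{n.osc}
Let $\ell$ be piecewise analytic, possibly with jumps, and let $w$ solve
(\ref{n.eq}). The iteration (\ref{n.step}) is well defined. There is an
integer $\kappa\ge1$ such that, if $w^0$ is sufficiently close to $w$ in
$W^{1,\infty}$, the iterates converge to $w$ and
\[
\|w^{j+1}-w\|_{W^{1,\infty}}\le C\|w^j-w\|_{W^{1,\infty}}^{1+1/\kappa}\,.
\]
\end{corollary}

\begin{proof}
The triple $(w,\dot w,\Sop(Qw,z_0))$ solves a problem of the form
(\ref{p.sys}) with the admissible set $\real^{2m}\times Z$, a linear drift
and the input $(0,\int_a^t\ell,0)$. By Proposition \ref{f.main}(i), $w$ is
piecewise analytic. Hence Theorem \ref{n.main} applies at $(Qw,z_0)$.

By (\ref{n.bound}), the equation
$\ddot v+\Lambda v+Q^TL^j(Qv,0)=\rho$ is of Volterra type. Picard iteration
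shows that it is uniquely solvable for given initial values. For zero initial
values, Gronwall's lemma gives $\|v\|_{W^{1,\infty}}\le C\|\rho\|_{L^1}$,
with $C$ independent of $L^j$. The error $v=w^{j+1}-w$ solves this equation
with
\[
\rho=-Q^T\big[\Sop(Qw^j,z_0)-\Sop(Qw,z_0)-L^j(Q(w^j-w),0)\big]\,.
\]
The assertion follows from (\ref{n.rem}) with $q=1$.
\end{proof}

\section{Bouligand derivative of the play and the stop}

\begin{theorem}\label{b.main}
Let $Z$ be an analytic polyhedron, and let $x$ be of finite type. Then
$\Sop:X\to L^q$ is Bouligand differentiable at $x$ of order $1/(\kappa q)$
for $1\le q<\infty$. For every $t\in[a,b]$, $\Sop_t$ is Bouligand
differentiable at $x$ of order $1/\kappa$. The same is true for the play.
\end{theorem}

\begin{proof}
Combine Propositions \ref{d.crit} and \ref{r.main}.
\end{proof}

\textbf{A formula for the derivative.}
We return to one side of $t_0=0$, with the local notation of
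Section \ref{s.rad}. Write
\[
y_k=|t|^k\bar y_k+O(|t|^{k+1})\,,\qquad p_k=|t|^k\bar p_k+O(|t|^{k+1})\,.
\]
Let $\Gamma_k(w,p)$ be the value at time $1$ of the solution of
$\dot v+H_0^*N_{K_k}(v)\ni p$, $v(0)=w$. This is a stop on a cone with a
straight input. With $R$ from Lemma \ref{r.ident}, we set
\[
J_k^+(\zeta)=\Gamma_k(\zeta,R\bar p_k)-R\bar y_k\,,\qquad
J_k^-(\zeta)=\Gamma_k(\zeta+R\bar y_k,-R\bar p_k)\,.
\]

\begin{proposition}\label{b.form}
Let $\|\xi\|=1$ and $\zeta(t)=\Psi'(z(t))\Sop_t'(x;\xi)$. For
$0<|t|\le\delta$, the function $\zeta$ is Lipschitz and satisfies
\begin{equation}\label{b.lin}
\dot\zeta+H(y)N_{K_{\kappa+1}}(\zeta)\ni A(y)\dot h+\partial_eB(t,0)\zeta\,.
\end{equation}
On the side $t>0$ and on the side $t<0$ we have, respectively,
\begin{equation}\label{b.jump}
\zeta(0+)=J_\kappa^+\circ\dots\circ J_1^+(\zeta(0))\,,\qquad
\zeta(0)=J_1^-\circ\dots\circ J_\kappa^-(\zeta(0-))\,.
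\end{equation}
\end{proposition}

\begin{proof}
Let $e,m,g$ denote the functions $e_0,m_0,g_0$ which belong to the
perturbation $\lambda\xi$. Then $e/\lambda\to\zeta$ pointwise as
$\lambda\downarrow0$. By (\ref{r.speed}), $\dot e/\lambda$ and $m/\lambda$ are
bounded for $\tau_\kappa\le|t|\le\delta$. There, $e/\lambda$ converges
uniformly on compact subsets of $\{t\neq0\}$, and a subsequence of
$m/\lambda$ converges weakly. Passing to the limit in (\ref{r.dev}) and
(\ref{r.id}) yields (\ref{b.lin}). The bound on $\dot e/\lambda$ also shows
that $e(\pm\tau_\kappa)/\lambda\to\zeta(0\pm)$.

For $\tau_{k-1}\le|t|\le\tau_k$, the function $(y_k+e)/\lambda$ solves
(\ref{r.frozen}) with the input $(p_k+g)/\lambda$. By (\ref{r.g1}), this
input equals $|t|^k\bar p_k/\lambda+o(1)$ uniformly. The factor
$|t|^k/\lambda$ runs monotonically between $\tau_{k-1}^k/\lambda=o(1)$ and
$R$. By rate independence and Proposition \ref{p.sup}, if $e/\lambda$
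converges at the left end of this interval, it converges at the right end,
and $J_k^\pm$ maps the first limit to the second. This proves (\ref{b.jump}).
\end{proof}

Starting from $\Sop_a'(x;\xi)=\pi_Z'(z_0;\eta)$, formulas (\ref{b.lin}) and
(\ref{b.jump}) determine the derivative successively on the intervals of
$\Delta$.

\textbf{H\"older perturbations.}
If $Z$ is a polyhedron and $f=0$, Proposition \ref{p.sup} extends $\Sop$ to a
Lipschitz mapping from $C([a,b];\real^d)\times\real^d$ to $C([a,b];\real^d)$.
We recover Bouligand differentiability in the spaces used in \cite{B}.

\begin{corollary}
Let $Z$ be any convex polyhedron, $f=0$, and $x$ of finite type. Then
$\Sop_t'(x;\xi)$ exists for all $t$ and all continuous directions. Moreover,
$\Sop$ is Bouligand differentiable at $x$, of some positive order, from
$C^{0,\alpha}\times\real^d$ and from $W^{1,p}\times\real^d$ to $L^q$, for
$0<\alpha\le1$, $p>1$ and $q<\infty$.
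\end{corollary}

\begin{proof}
The difference quotients are uniformly Lipschitz in the direction for the
maximum norm, and $W^{1,\infty}$ is dense in $C$. This gives the first
assertion. Let $(h,\eta)$ have norm $\lambda$ in $C^{0,\alpha}\times\real^d$,
and let $h_\veps$ be a piecewise affine interpolant of $h$ with mesh size of
order $\veps$. Then $\|h-h_\veps\|_\infty\le C\veps^\alpha\lambda$ and
$\|h_\veps\|_{W^{1,\infty}}\le C\veps^{\alpha-1}\lambda$. With
$\gamma=1/(\kappa q)$, Theorem \ref{b.main} bounds the remainder by
\[
C\veps^\alpha\lambda+C(\veps^{\alpha-1}\lambda)^{1+\gamma}\,.
\]
For $\veps=\lambda^{\gamma/(1+\gamma-\alpha\gamma)}$ we have
$\veps^{\alpha-1}\lambda\to0$, and the bound equals
$C\lambda^{(1+\gamma)/(1+\gamma-\alpha\gamma)}$. Finally, $W^{1,p}$ is
embedded in $C^{0,1-1/p}$.
\end{proof}

\section{An obtuse corner}\label{s.ex}

Let $c_1,c_2\in\real^2$ be unit vectors with $c=\ip{c_1}{c_2}\in(0,1)$.
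Consider the stop on the obtuse wedge $Z=\{z:z_1\ge0,\ z_2\ge0\}$, where
$z_i=\ip{c_i}{z}$. We take an input which is constant on $[0,1]$ and
satisfies
\[
\ip{c_1}{\dot u}=-\rho\,,\quad\ip{c_2}{\dot u}=-\beta\rho\quad\text{on }[-1,0]\,,
\qquad\rho(t)\ge0\,,\quad0\le\beta(t)\le c/2\,.
\]
On the face $z_2=0$ the state moves towards the vertex, with
$\dot z_1=-(1-c\beta)\rho$. Having arrived there, it leaves along the face
$z_1=0$, with $\dot z_2=(c-\beta)\rho$.

We start at $z_2=0$, $z_1=\int_{-1}^0(1-c\beta)\rho-\lambda$, with small
$\lambda\ge0$; the unperturbed initial value corresponds to $\lambda=0$.
For $t\ge0$ we then have $z_2(t)=\psi(\lambda)$, where
\begin{equation}\label{e.psi}
\psi(\lambda)=\int_{t_\lambda}^0(c-\beta)\rho\,,\qquad
\lambda=\int_{t_\lambda}^0(1-c\beta)\rho\,.
\end{equation}
The slope of $\psi$ is $(c-\beta)/(1-c\beta)$, evaluated at the arrival time
$t_\lambda$. It decreases strictly from $c$ to $c'=c/(2-c^2)$ as $\beta$
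increases from $0$ to $c/2$.

\begin{example}[Smooth inputs]
Let $\rho$ be a sum of nonnegative $C^\infty$ bumps with disjoint supports
which accumulate at $0$. Let $\beta$ be equal to $0$ and $c/2$ on these
supports in turn. We let the amplitudes decrease so fast that $u\in C^\infty$
and that the total mass of the bumps after the $j$-th one is $o(1)$ times the
mass of the $j$-th. By (\ref{e.psi}), both $c$ and $c'$ are cluster points of
$\psi(\lambda)/\lambda$ as $\lambda\downarrow0$. So the stop is not
directionally differentiable at this input, either pointwise or in $L^1$,
although $\dot u\in BV$.
\end{example}

\begin{example}[The exponents]
Let $\rho=|t|^{k-1}$ and $\beta=c(1+|t|)/4$. Then $u$ is piecewise
polynomial, $\kappa=k$, and $|t_\lambda|$ is of exact order $\lambda^{1/k}$.
By (\ref{e.psi}), both $\psi(\lambda)-\lambda\psi'(0)$ and
$\psi(\lambda)-\lambda\psi'(\lambda)$ are of exact order $\lambda^{1+1/k}$.
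On $(t_\lambda/2,0)$ the perturbed $z_2$ is of exact order $\lambda$, while
the unperturbed $z_2$ and its directional derivative vanish. Hence the
exponent $1/\kappa$ in Theorems \ref{n.main} and \ref{b.main}, and the
exponent $1/(\kappa q)$ in Theorem \ref{b.main} and in (\ref{r.lq}), cannot
be improved.
\end{example}

\begin{example}[The Lipschitz norm]
Let $\rho=1$, $\beta=0$ and $1\le p<\infty$, so that $\psi(\lambda)=c\lambda$.
In addition to the change of the initial value, we perturb the input by
setting $\beta=c/2$ for $|t+\lambda|\le\lambda^{2p}$. This perturbation is
$O(\lambda^2)$ in $W^{1,p}$, so the total perturbation $\xi$ is of exact
order $\lambda$ in $W^{1,p}\times\real^2$. The arrival time lies inside the
modified interval. By (\ref{p.lip}) and (\ref{e.psi}), the increment of
$z_2(1)$ is $c\lambda+O(\lambda^2)$, whereas its derivative at $x+\xi$ in the
direction $\xi$ is $c'\lambda+O(\lambda^2)$. The latter value is attained by
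an element of the generalized gradient. Thus the generalized gradient of
$z_2(1)$ is not a Newton derivative on $W^{1,p}\times\real^2$, even at this
piecewise affine input.
\end{example}

\end{document}
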